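\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title[A short solution of the duality problem]{A short solution of the duality problem for disjointly homogeneous rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. Astashkin proved that there is a reflexive $p$-disjointly homogeneous rearrangement invariant space on $[0,1]$ whose dual is not disjointly homogeneous. We give a short and elementary proof of this theorem. The space is the Orlicz space generated by $t^pG(\ln t)$, where the graph of $G$ is the polygonal line with vertices $\big(\binom n2,n!\big)$. Neither interpolation nor the structure theory of disjoint sequences in Orlicz spaces is needed.
\end{abstract}

\maketitle

\footnotetext[1]{2010 {\it Mathematics Subject Classification}: 46E30, 46B42.}
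\footnotetext[2]{{\it Key words and phrases}: rearrangement invariant space, Orlicz space, disjointly homogeneous lattice, dual space.}

\section{Introduction}

Following \cite{FTT}, we call a Banach lattice {\it disjointly homogeneous} (DH) if any two of its normalized disjoint sequences have equivalent subsequences. We call it {\it $p$-disjointly homogeneous} ($p$-DH) if from each such sequence one can extract a subsequence equivalent to the unit vector basis of $l_p$. The survey \cite{FHT} describes these classes and their applications to strictly singular operators.

Flores, Hern\'andez, Spinu, Tradacete and Troitsky \cite{FHSTT} found reflexive $p$-DH lattices with non-DH duals. One is an Orlicz space on $(0,\infty)$ \cite[Theorem~5.2]{FHSTT}. Another is a sequence lattice derived from an example of Johnson and Odell \cite[Theorem~6.7]{FHSTT}. They asked whether a rearrangement invariant (r.i.) space on $[0,1]$ can behave in the same way. Astashkin \cite{A19} showed that it can, for every $1<p<\infty$, by transferring their sequence lattice to $[0,1]$ with the Lions--Peetre interpolation method.

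The work closest to ours is his later paper \cite{A21}. It shows that the example may be an Orlicz space, thereby correcting an earlier assertion to the contrary in \cite{FHSTT,FHT}. The Orlicz function there is built from a doubly indexed family of intervals and is then replaced by an equivalent convex function $\Phi$. A detailed analysis of the Lindenstrauss--Tzafriri sets $E_\Phi^\infty$ and $C_\Phi^\infty$ follows \cite[Proposition~1]{A21}. The paper then characterizes the $p$-DH property and its uniform version by means of these sets, and relates uniformity to duality.

Here we prove the same theorem, in its Orlicz form, by a direct computation (Theorem~\ref{main}). Our Orlicz function is explicit and already convex. Two inequalities for the derivative of a polygonal line reduce the $p$-DH property to the behaviour of a single numerical sequence. We then write down two disjoint sequences in the dual that have no equivalent subsequences. The only results we quote are textbook facts on Orlicz spaces.

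Several ideas come from earlier work. As in \cite{FHSTT,A21}, the failure of duality is tied to lower $l_p$-estimates whose constants are not uniform. Our function is glued from rescaled pieces of $t^p(1+\ln t)$, which has the growth at infinity used in \cite[Theorem~5.2]{FHSTT}. The two cases in the proof of Proposition~\ref{P2} have counterparts in the proof of \cite[Proposition~1]{A21}. Selecting a subsequence with summable errors is a standard device (cf.\ \cite{LT3}), and we pass to the dual by averaging over disjoint sets, as in \cite{A19}. What we add is the choice of the function and the short argument it permits.

\section{Preliminaries}

Throughout, $1<p<\infty$ is fixed and $1/p+1/q=1$. We write $m$ for the Lebesgue measure on $[0,1]$, $|F|$ for the cardinality of a finite set $F$, and $\langle x,y\rangle=\int_0^1xy\,dm$.

\subsection{Orlicz spaces}\label{Orl}
Let $M$ be an increasing convex function on $[0,\infty)$ with $M(0)=0$. Put
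$$
\rho(f):=\int_0^1M(|f|)\,dm,\qquad \|f\|:=\inf\{\lambda>0:\ \rho(f/\lambda)\le1\}.
$$
The measurable functions with $\|f\|<\infty$ form the {\it Orlicz space} $L_M$, an r.i.\ space on $[0,1]$. The functional $\rho$ is additive on disjoint functions, and $\|f\|\le1$ if and only if $\rho(f)\le1$.

We use the following classical facts \cite[Chapters~I and~II]{KR}. Suppose that the right derivative $M'$ satisfies
\begin{equation}\label{ind}
1<\inf_{t>0}\frac{tM'(t)}{M(t)}\le\sup_{t>0}\frac{tM'(t)}{M(t)}<\infty .
\end{equation}
Then $M$ and its complementary function satisfy the $\Delta_2$-condition. Consequently $L_M$ is separable and reflexive, and $\|f\|=1$ if and only if $\rho(f)=1$. Moreover, $L_M^*$ is the lattice of measurable functions $y$ for which $\|y\|_*:=\sup_{\|f\|\le1}|\langle f,y\rangle|$ is finite.

\subsection{The Orlicz function}
Let $a_n:=n(n-1)/2$, so that $a_1=0$ and $a_{n+1}=a_n+n$. Set $G(u):=1$ for $u\le0$, and
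\begin{equation}\label{G}
G(a_n+s):=n!\,(1+s),\qquad 0\le s\le n,\quad n=1,2,\dots
\end{equation}
The pieces agree at their endpoints. The right derivative $g$ of $G$ equals $0$ on $(-\infty,0)$ and $n!$ on $[a_n,a_{n+1})$. Hence $G$ is non-decreasing and convex, and $0\le g\le G$.

For every $h>0$ there is a number $u_h$ such that
\begin{align}
G(u-h)&\ge G(u)-h\,g(u)&&\text{for all }u\in\mathbb R,\label{G1}\\
G(u-h)&\ge g(u)/2&&\text{for all }u\ge u_h.\label{G2}
\end{align}
Indeed, \eqref{G1} holds by convexity. For \eqref{G2}, let $a_n\le u<a_{n+1}$ with $n\ge2h+1$. Then
$$
G(u-h)\ge G(a_n-h)=(n-1)!\,(n-h)\ge n!/2=g(u)/2 .
$$

From now on,
$$
M(t):=t^pG(\ln t)\quad(t>0),\qquad M(0):=0 .
$$
The derivative $M'(t)=t^{p-1}\big(pG(\ln t)+g(\ln t)\big)$ is positive and increasing, so $M$ is increasing and convex. Also $p\le tM'(t)/M(t)\le p+1$, so \eqref{ind} holds.

\section{Lattice properties of the space $L_M$}

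Since $\sum_{j\ge1}1/M(e^j)\le\sum_{j\ge1}e^{-j}<1$, there are pairwise disjoint sets $A_j\subset[0,1]$ with $m(A_j)=1/M(e^j)$. Put
$$
x_j:=e^j\chi_{A_j},\qquad j=1,2,\dots
$$
Then $\rho(x_j)=1$, and so $\|x_j\|=1$. We first show that certain sums of these functions have small norm.

\begin{propos}\label{P1}
Let $k\in\mathbb N$, and let $F$ be a finite set of integers greater than $k$ with $|F|\ge(k+1)e^{kp}$. Then
$$
\Big\|\sum_{n\in F}x_{a_n+k}\Big\|\le\Big(\frac{|F|}{k+1}\Big)^{1/p}.
$$
\end{propos}

\begin{proof}
Put $\lambda:=((k+1)/|F|)^{1/p}$, so that $\ln\lambda\le-k$. By \eqref{G}, for each $n\in F$,
$$
\rho(\lambda x_{a_n+k})=\lambda^p\,\frac{G(a_n+k+\ln\lambda)}{G(a_n+k)}
\le\lambda^p\,\frac{G(a_n)}{G(a_n+k)}=\frac{\lambda^p}{k+1}=\frac1{|F|}.
$$
Summing over $F$ gives $\rho\big(\lambda\sum_{n\in F}x_{a_n+k}\big)\le1$.
\end{proof}

Nevertheless, every normalized disjoint sequence has an $l_p$-subsequence.

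\begin{propos}\label{P2}
The space $L_M$ is $p$-DH.
\end{propos}

\begin{proof}
Let $\{f_i\}$ be a normalized disjoint sequence, so that $\rho(f_i)=1$. Since $G$ is non-decreasing, $\rho(cf_i)\le|c|^p$ for $|c|\le1$. Thus $\sum|c_i|^p\le1$ implies $\rho(\sum c_if_i)\le1$. This is the upper $l_p$-estimate, and it holds for every subsequence.

For the lower estimate, let $S_i:=\{f_i\ne0\}$ and, for $h>0$,
$$
H_i(h):=\int_{S_i}|f_i|^p\,G(\ln|f_i|-h)\,dm,\qquad
d_i:=\int_{S_i}|f_i|^p\,g(\ln|f_i|)\,dm .
$$
Since $0\le d_i\le\rho(f_i)=1$, we may pass to a subsequence and assume that $d_i\to d$. Integrating \eqref{G1} and \eqref{G2}, we obtain
\begin{equation}\label{H}
H_i(h)\ge1-hd_i\qquad\text{and}\qquad
H_i(h)\ge\tfrac12\big(d_i-M(e^{u_h})\,m(S_i)\big).
\end{equation}
In the second inequality we used that the integrand of $d_i$ is at most $M(e^{u_h})$ wherever $\ln|f_i|<u_h$. Note that $m(S_i)\to0$, because the sets $S_i$ are disjoint.

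If $d=0$, put $\gamma:=1/2$ and use the first inequality in \eqref{H}. If $d>0$, put $\gamma:=d/3$ and use the second. In both cases $\gamma>0$ and
$$
\liminf_{i\to\infty}H_i(h)>\gamma\qquad\text{for every }h>0 .
$$
Choose $i_1<i_2<\dots$ with $H_{i_j}(j)\ge\gamma$. If $|c|\ge e^{-j}$, the monotonicity of $G$ gives $\rho(cf_{i_j})\ge|c|^pH_{i_j}(j)\ge\gamma|c|^p$. Hence, for all real $c$,
$$
|c|^p\le\gamma^{-1}\rho(cf_{i_j})+e^{-j}.
$$
Summing over $j$, we see that $\|\sum c_jf_{i_j}\|\le1$ implies $\sum|c_j|^p\le\gamma^{-1}+1$. This is the lower $l_p$-estimate for $\{f_{i_j}\}$.
\end{proof}

\section{The duality problem}

\begin{theorem}\label{main}
For every $1<p<\infty$, the Orlicz space $L_M$ is a reflexive $p$-DH r.i.\ space on $[0,1]$, and its dual $L_M^*$ is not DH.
\end{theorem}

\begin{proof}
The space is reflexive by \eqref{ind} and $p$-DH by Proposition~\ref{P2}. It remains to find two normalized disjoint sequences in $L_M^*$ with no equivalent subsequences.

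For the first one, put $y_j:=\chi_{A_j}/(e^jm(A_j))$, so that $\langle x_i,y_j\rangle=\delta_{ij}$. The function $\langle f,y_j\rangle x_j$ equals the mean value of $f$ over $A_j$ on this set, and vanishes elsewhere. By Jensen's inequality,
$$
\Big\|\sum_{j\in F}\langle f,y_j\rangle x_j\Big\|\le\|f\|
$$
for every $f\in L_M$ and every finite $F\subset\mathbb N$. In particular, $\|y_j\|_*=1$. Applying Proposition~\ref{P2} to $\{x_j\}$, we find an infinite set $J\subset\mathbb N$ and a constant $C$ such that $(\sum_{j\in F}|\langle f,y_j\rangle|^p)^{1/p}\le C\|f\|$ for all finite $F\subset J$. H\"older's inequality now yields
\begin{equation}\label{good}
\Big\|\sum_{j\in F}y_j\Big\|_*\le C\,|F|^{1/q},\qquad F\subset J .
\end{equation}

For the second sequence, put $k_r:=\lceil4^{rp}\rceil$, $r=1,2,\dots$, and
$$
z_n:=\sum_{r:\ k_r<n}2^{-r}y_{a_n+k_r},\qquad n>k_1 .
$$
The indices occurring in $z_n$ lie in $[a_n,a_{n+1})$, so the $z_n$ are pairwise disjoint. They are non-negative and $0<\|z_n\|_*\le1$. Fix $r$, and let $F$ be any finite set of integers greater than $k_r$ with $|F|\ge(k_r+1)e^{k_rp}$. Then
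$$
\Big\langle\sum_{n\in F}x_{a_n+k_r},\sum_{n\in F}z_n\Big\rangle=2^{-r}|F|,
$$
and Proposition~\ref{P1} gives
\begin{equation}\label{bad}
\Big\|\sum_{n\in F}\frac{z_n}{\|z_n\|_*}\Big\|_*\ge\Big\|\sum_{n\in F}z_n\Big\|_*
\ge2^{-r}|F|\Big(\frac{k_r+1}{|F|}\Big)^{1/p}\ge2^r|F|^{1/q}.
\end{equation}

Every infinite set of indices contains such a set $F$ for each $r$. By \eqref{good} and \eqref{bad}, no subsequence of $\{z_n/\|z_n\|_*\}$ is equivalent to a subsequence of $\{y_j\}_{j\in J}$. Thus $L_M^*$ is not DH.
\end{proof}

\begin{remark}
Proposition~\ref{P1} also shows that the equivalence constant in Proposition~\ref{P2} must depend on the sequence: it is at least $(k+1)^{1/p}$ for every subsequence of $\{x_{a_n+k}\}_{n>k}$. So $L_M$ is $p$-DH but not uniformly $p$-DH. The existence of Orlicz spaces on $[0,1]$ with this property was shown in \cite{A21}.
\end{remark}

\end{document}
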